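\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{microtype}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{bhc}{Boone--Higman conjecture}
\newtheorem*{thrmAprecise}{Theorem~A (precise version)}

\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\newword}[1]{\textbf{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Stab}{Stab}

\numberwithin{equation}{section}

\begin{document}

\title[Boone--Higman for Aut$(F_n)$ via the boundary]{Boone--Higman embeddings of Aut$\boldsymbol{(F_n)}$ via the boundary of a free group}
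\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Belk, Fournier-Facio, Hyde and Zaremsky that $\Aut(F_n)$ embeds in a finitely presented simple group, and indeed in a finitely presented twisted Brin--Thompson group. The point is that $\Aut(F_n)$ normalizes the topological full group of $F_{n+1}$ acting on its boundary. The resulting semidirect product is finitely presented, and acts faithfully and highly transitively on one orbit of the boundary, with finitely generated point stabilizers. A little more work shows that the simple group we obtain has type $\F_\infty$.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

In the 1970s, Boone and Higman \cite{BH74} proposed an algebraic description of the groups in which one can decide whether a word represents the identity.

\begin{bhc}
The finitely generated groups with solvable word problem are exactly the finitely generated subgroups of finitely presented simple groups.
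\end{bhc}

Its history is surveyed in \cite{survey}. One of the central test cases, which includes braid groups and mapping class groups of punctured surfaces, was settled in 2025 by Belk, Fournier-Facio, Hyde and Zaremsky \cite[Theorem~A]{BFFHZ}. The purpose of this note is to give a simpler proof of their theorem.

\begin{mainthm}\label{thrm:main}
For every $n\ge 1$ there is a finitely presented simple group that contains $\Aut(F_n)$.
\end{mainthm}

They prove the stronger, ``permutational'' form of this statement, and so do we. An action of a group $\Gamma$ on a set $S$ has \newword{type~(A)} if it is faithful, $\Gamma$ is finitely presented, all point stabilizers are finitely generated, and $\Gamma$ has finitely many orbits on $S\times S$. Such an action yields a finitely presented simple group containing $\Gamma$, namely the \newword{twisted Brin--Thompson group} $SV_\Gamma$ of \cite{BZ22}; see Theorem~\ref{thrm:criterion}. A subgroup of such a $\Gamma$ is said to satisfy the \newword{permutational Boone--Higman conjecture}.

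Our action is easy to describe. Add one generator $t$ to $F_n$ to get the free group $F=F_n*\langle t\rangle$, and let $N$ be the group of all homeomorphisms of the boundary $\partial F$ that locally agree with elements of $F$. Let $\Aut(F_n)$ act on $F$ fixing $t$. It then acts on $\partial F$, normalizes $N$, and fixes the point $\xi=ttt\cdots$.

\begin{thrmAprecise}
For every $n\ge 1$, the action of $\Gamma=N\rtimes\Aut(F_n)$ on the orbit $S=F\xi$ has type~(A). Hence $\Aut(F_n)$ satisfies the permutational Boone--Higman conjecture, and embeds in the finitely presented simple group $SV_\Gamma$.
\end{thrmAprecise}

This supplies the input from which \cite[Corollary~B]{BFFHZ} derives the conjecture for various mapping class groups and Artin groups. Our construction also gives more than finite presentability. A group has \newword{type $\F_\infty$} if it has a classifying space with finitely many cells in each dimension.

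\begin{mainthm}\label{thrm:finfty}
The simple group $SV_\Gamma$ above has type $\F_\infty$.
\end{mainthm}

We know of two earlier proofs of Theorem~\ref{thrm:main}. Both end, as ours does, by applying Zaremsky's criterion \cite{Zar} to an action of type~(A), so the question is how hard it is to produce the action. The proof in \cite{BFFHZ} uses the group of automorphisms of $V*F_n$ that fix Thompson's group $V$ pointwise, acting on the retractions $V*F_n\to V$. It needs Carette's finite presentability theorem and generators for automorphism groups of free products \cite{Car11}, the fact that $V$ is finitely presented, simple and free of mixed identities \cite{HO16}, and a calculation with five families of generators to control a stabilizer. That route also gives results on groups without mixed identities \cite[Theorems~C and~E]{BFFHZ}, which we do not reprove; our $\Gamma$ is a different group from theirs. The second proof is the solution of the full conjecture in a recent preprint of OpenAI \cite{OAI1}. It builds a finitely presented algebra from a self-referential encoding of the word problem, and then passes to a mapping torus of an affine Steinberg group. A companion preprint \cite{OAI2} obtains simple overgroups of type $\F_\infty$ in the same generality, so what is new in Theorem~\ref{thrm:finfty} is the explicit group and the short proof.

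Our action rests on two finiteness theorems. One is Nielsen's theorem that $\Aut(F_n)$ is finitely presented \cite{Nie24}. The other is Matui's extension of the finite presentability of $V$ to shifts of finite type \cite{Mat15}, which applies to $N$ and has nothing to do with automorphisms. We never use a generating set of $\Aut(F_n)$, or the simplicity of any auxiliary group.

The closest precedent for the construction is the proof of the conjecture for hyperbolic groups by Belk, Bleak, Matucci and Zaremsky \cite{BBMZ}. From it we take the plan of adding a free factor $\Z$, forming the full group of a boundary action, and restricting to one orbit. Our treatment of stabilizers follows Belk, Hyde and Matucci \cite{BHM}. The step that appears to be new is to keep the group being embedded \emph{outside} the full group, in its normalizer. Proving that a full group is finitely presented is one of the hardest parts of \cite{BBMZ}. Here we only take the full group of a free group, where this is already known, and $\Aut(F_n)$ is added by a semidirect product.

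\medskip

We construct $\Gamma$ in Section~\ref{sec:group}, study its action in Section~\ref{sec:action}, and deduce Theorem~\ref{thrm:main} in Section~\ref{sec:proof}. Section~\ref{sec:finfty} proves Theorem~\ref{thrm:finfty} and is not needed for Theorem~\ref{thrm:main}.

\section{The full group and its extension}\label{sec:group}

Fix $n\ge 1$ and a basis $x_1,\dots,x_n$ of $F_n$, and set $F=F_n*\langle t\rangle$. A \newword{letter} is one of $x_1^{\pm1},\dots,x_n^{\pm1},t^{\pm1}$. The \newword{boundary} $\partial F$ is the Cantor space of right-infinite reduced words in the letters, and $F$ acts on it by concatenating on the left and cancelling. The \newword{cone} $C_w$ of a finite reduced word $w$ is the set of points of $\partial F$ that begin with $w$. Cones are clopen and form a basis for the topology.

The \newword{full group} $N$ consists of the homeomorphisms $h$ of $\partial F$ such that every point has a neighborhood on which $h$ agrees with some element of $F$. In particular $F\le N$. For a clopen set $Y\subseteq\partial F$, let $N(Y)$ be the subgroup of elements of $N$ that are the identity outside~$Y$. These groups are covered by the following theorem.

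\begin{theorem}[Matui {\cite[Theorem~6.21]{Mat15}}]\label{thrm:matui}
Let $(X,\sigma)$ be the one-sided shift of finite type defined by an irreducible matrix that is not a permutation matrix, and let $Y\subseteq X$ be non-empty and clopen. Consider the homeomorphisms $h$ of $Y$ such that every point of $Y$ has a neighborhood on which $\sigma^k\circ h=\sigma^\ell$ for some $k,\ell\ge0$. They form a group of type $\F_\infty$, and in particular a finitely presented group.
\end{theorem}

Matui himself applies this to $N$ in \cite[Section~6.7.5]{Mat15}. We include the translation.

\begin{proposition}\label{prop:matui}
For every non-empty clopen $Y\subseteq\partial F$, the group $N(Y)$ has type $\F_\infty$, and so is finitely presented. This includes $N=N(\partial F)$.
\end{proposition}

\begin{proof}
Let $\sigma\colon\partial F\to\partial F$ delete the first letter. This is the shift of finite type in which $b$ may follow $a$ exactly when $b\ne a^{-1}$. There are at least four letters, so the transition matrix is irreducible and is not a permutation matrix. It remains to compare the two local conditions. Suppose $\sigma^k\circ h=\sigma^\ell$ near a point. On a smaller neighborhood, the first $\ell$ letters of $p$ form a constant word $v$ and the first $k$ letters of $h(p)$ form a constant word $u$, and there $h$ agrees with $uv^{-1}\in F$. Conversely, on a cone $C_w$ with $|w|=|g|$, an element $g\in F$ removes a fixed prefix of some length $\ell$ and attaches a fixed prefix of some length $k$, so $\sigma^k\circ g=\sigma^\ell$ there.
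\end{proof}

We regard $\Aut(F_n)$ as a subgroup of $\Aut(F)$ by having it fix $t$. Every automorphism $\alpha$ of $F$ is a quasi-isometry of the Cayley tree, so it extends uniquely to a homeomorphism of $F\cup\partial F$; see \cite{Coo87} or \cite[Chapter~III.H.3]{BH99}. This gives an action of $\Aut(F_n)$ on $\partial F$, and by continuity
\begin{equation}\label{eq:equivariant}
\alpha(gp)=\alpha(g)\,\alpha(p)\qquad\text{for all } g\in F,\ p\in\partial F.
\end{equation}
Thus, if $h\in N$ agrees with $g\in F$ on an open set $U$, then $\alpha h\alpha^{-1}$ agrees with $\alpha(g)$ on the open set $\alpha(U)$. So $\Aut(F_n)$ acts on $N$ by conjugation, and we can define
\[
\Gamma=N\rtimes\Aut(F_n).
\]
This group acts on $\partial F$, with $h\alpha$ sending $p$ to $h(\alpha(p))$.

\begin{proposition}\label{prop:fp}
The group $\Gamma$ is finitely presented.
\end{proposition}

\begin{proof}
It is a semidirect product of two groups that are finitely presented, by Proposition~\ref{prop:matui} and \cite{Nie24} respectively.
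\end{proof}

\section{The action}\label{sec:action}

Let $\xi=ttt\cdots\in\partial F$ and $S=F\xi$. So $S$ is the countable dense set of infinite reduced words that end in $ttt\cdots$. Each $\alpha\in\Aut(F_n)$ fixes every $t^m$, hence fixes the limit $\xi$, and \eqref{eq:equivariant} gives
\begin{equation}\label{eq:on_S}
\alpha(g\xi)=\alpha(g)\xi\qquad\text{for all } g\in F.
\end{equation}
Since $N$ preserves every $F$-orbit, it follows that $\Gamma$ acts on $S$.

\begin{lemma}\label{lem:trans}
The action of $N$ on $S$, and hence that of $\Gamma$, is highly transitive, that is, $k$-transitive for all $k\ge1$.
\end{lemma}

\begin{proof}
Let $p,q$ be distinct points of a finite set $\Sigma\subseteq S$, and pick $g\in F$ with $q=gp$. Choose a clopen neighborhood $U$ of $p$ so small that $U$, $gU$ and $\Sigma\setminus\{p,q\}$ are pairwise disjoint. The map that is $g$ on $U$, is $g^{-1}$ on $gU$, and is the identity elsewhere lies in $N$, and induces the transposition $(p\ q)$ on $\Sigma$. So $N$ induces every permutation of every finite subset of $S$.
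\end{proof}

\begin{observation}\label{obs:germ}
If $h\in N$ fixes $\xi$, then $h$ agrees with some $t^k$ on some cone $C_{t^m}$ with $m\ge1$. Indeed, these cones form a neighborhood basis at $\xi$, so on one of them $h$ agrees with an element $g\in F$ that fixes $\xi$. Write $g=ut^k$, where $u$ is a reduced word not ending in $t^{\pm1}$. Then $g\xi=uttt\cdots$ is reduced as written and equals $\xi$, so $u$ is empty.
\end{observation}

\begin{lemma}\label{lem:faithful}
The action of $\Gamma$ on $S$ is faithful.
\end{lemma}

\begin{proof}
Suppose $h\alpha$ acts trivially on $S$, where $h\in N$ and $\alpha\in\Aut(F_n)$. By density it acts trivially on $\partial F$, so $\alpha$ acts as the element $h^{-1}$ of $N$. By Observation~\ref{obs:germ}, $\alpha$ agrees with some $t^k$ near~$\xi$. Evaluating at $t^mx_i\xi$ for large $m$ and using \eqref{eq:on_S}, we get $t^m\alpha(x_i)\xi=t^{k+m}x_i\xi$. That is,
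\[
\alpha(x_i)\,ttt\cdots=t^kx_i\,ttt\cdots.
\]
As $\alpha(x_i)$ is a non-empty reduced word with no letter $t^{\pm1}$, both sides are reduced. Comparing them gives $k=0$ and $\alpha(x_i)=x_i$. This holds for all $i$, so $\alpha=1$, and then $h=1$.
\end{proof}

\begin{proposition}\label{prop:stab}
Let $Y=\partial F\setminus C_t$. Then $\Stab_\Gamma(\xi)$ is generated by $N(Y)$, the element $t$, and $\Aut(F_n)$. In particular, it is finitely generated.
\end{proposition}

\begin{proof}
All of these fix $\xi$, and in particular $\Stab_\Gamma(\xi)=\Stab_N(\xi)\rtimes\Aut(F_n)$. Let $h\in\Stab_N(\xi)$. By Observation~\ref{obs:germ}, some $t^{-k}h$ is the identity on some $C_{t^m}=t^{m-1}C_t$. Hence $t^{1-m}(t^{-k}h)t^{m-1}$ is the identity on $C_t$, which says that it lies in $N(Y)$. So $h\in\langle N(Y),t\rangle$. Finally, $N(Y)$ is finitely generated by Proposition~\ref{prop:matui}, and $\Aut(F_n)$ is finitely generated as well.
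\end{proof}

\section{Proof of the main result}\label{sec:proof}

For a group $\Gamma$ acting faithfully on a non-empty countable set $S$, the twisted Brin--Thompson group $SV_\Gamma$ consists of the homeomorphisms of $(\{0,1\}^\N)^S$ that are locally given by permuting the coordinates by an element of $\Gamma$ and replacing prefixes in finitely many coordinates. We use it only through the following criterion.

\begin{theorem}[Belk--Zaremsky, Zaremsky]\label{thrm:criterion}
The group $SV_\Gamma$ contains $\Gamma$ and is simple \cite[Section~3]{BZ22}. If the action of $\Gamma$ on $S$ has type~(A), then $SV_\Gamma$ is finitely presented \cite[Theorem~A]{Zar}.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thrm:main} and its precise version]
The group $\Gamma=N\rtimes\Aut(F_n)$ is finitely presented by Proposition~\ref{prop:fp}, and acts faithfully on $S$ by Lemma~\ref{lem:faithful}. By Lemma~\ref{lem:trans} it has two orbits on $S\times S$, and every point stabilizer is conjugate to $\Stab_\Gamma(\xi)$, which is finitely generated by Proposition~\ref{prop:stab}. So the action has type~(A). By Theorem~\ref{thrm:criterion}, $SV_\Gamma$ is a finitely presented simple group, and $\Aut(F_n)\le\Gamma\le SV_\Gamma$.
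\end{proof}

\section{Higher finiteness properties}\label{sec:finfty}

For Theorem~\ref{thrm:finfty} we use \cite[Theorem~D]{BZ22}, which states the following. Suppose $\Gamma$ acts faithfully on a countable set $S$, with finitely many orbits of $k$-element subsets for each $k$. If $\Gamma$ and the stabilizers of all finite subsets of $S$ have type $\F_\infty$, then so does $SV_\Gamma$. We also use the standard facts that type $\F_\infty$ passes to group extensions, finite-index overgroups and ascending HNN extensions; see \cite[Section~7.2]{Geo08} and \cite{BHM}.

Write $H_\Sigma$ for the pointwise stabilizer of a set $\Sigma$ in a group $H$. The next lemma adapts an argument that \cite{BHM} gives for Higman--Thompson groups.

\begin{lemma}\label{lem:fixers}
If $Y\subseteq\partial F$ is non-empty and clopen, and $\Sigma\subseteq S\cap Y$ is finite, then $N(Y)_\Sigma$ has type $\F_\infty$.
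\end{lemma}

\begin{proof}
We induct on $|\Sigma|$, for all $Y$ at once. The empty case is Proposition~\ref{prop:matui}. Otherwise, conjugating by an element of $F$, we may assume that $\xi\in\Sigma$. Conjugating further by a power of $t$, we may assume that $C_t\subseteq Y$ and $C_t\cap\Sigma=\{\xi\}$. Put $K=N(Y)_\Sigma$.

If reduced words $u$ and $v$ end in the same letter, then replacing the prefix $u$ by $v$ is a homeomorphism $C_u\to C_v$ that agrees with $vu^{-1}$. The prefix replacements
\[
t^2\mapsto t^3,\qquad tx_1t^{-2}\mapsto tx_1t^{-1},\qquad tx_1t^{-1}a\mapsto t^2a\quad\text{for each letter } a\ne t^{\pm1}
\]
have domains that partition $C_{t^2}\cup C_{tx_1t^{-1}}$, and ranges that partition the same set. Extending by the identity gives an element $f\in N(C_t)$ that agrees with $t$ on $C_{t^2}$. In particular $f\in K$.

Each $h\in K$ agrees near $\xi$ with some $t^k$, by Observation~\ref{obs:germ}. The exponent is unique, as one sees by evaluating at $t^mx_1\xi$ for large $m$. So $h\mapsto k$ is a homomorphism $K\to\Z$, and it sends $f$ to $1$. Its kernel is the ascending union of the groups
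\[
K_m=N(Y\setminus C_{t^m})_{\Sigma\setminus\{\xi\}},\qquad m\ge2,
\]
and $fK_mf^{-1}=K_{m+1}$. Therefore $K$ is an ascending HNN extension of $K_2$ with stable letter~$f$. Since $K_2$ has type $\F_\infty$ by induction, so does $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:finfty}]
The group $\Out(F_n)$ has type $\F_\infty$ by \cite{CV86}, and hence so does $\Aut(F_n)$. Let $\Sigma\subseteq S$ be finite, possibly empty. By Lemma~\ref{lem:trans}, for each $\alpha\in\Aut(F_n)$ there is $h\in N$ such that $h\alpha$ fixes $\Sigma$ pointwise. This gives an exact sequence
\[
1\to N_\Sigma\to\Gamma_\Sigma\to\Aut(F_n)\to1,
\]
so $\Gamma_\Sigma$ has type $\F_\infty$ by Lemma~\ref{lem:fixers}. The same follows for the setwise stabilizer of $\Sigma$, which contains $\Gamma_\Sigma$ with finite index. The action is faithful and highly transitive by Lemmas~\ref{lem:faithful} and~\ref{lem:trans}, so \cite[Theorem~D]{BZ22} applies.
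\end{proof}

\end{document}
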